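# Steenbrink vanishing quantified

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovács's extension of Steenbrink's vanishing theorem is shown to be the first case of a family of inequalities among the lengths of the cohomology sheaves of the Deligne–Du Bois complex. The inequalities hold for every reduced pair, at closed and non-closed points, and both their range and their coefficients are optimal. The examples that prove optimality also determine all finite tables of such lengths at a closed point.

## 1. Introduction

Let $X$ be a normal variety of dimension $n\geq2$, let $\Sigma\subsetneq X$ be closed, and let $\pi:Y\to X$ be a resolution such that $\Gamma=\operatorname{Exc}(\pi)\cup\pi^{-1}\Sigma$ is an snc divisor. The sheaves
$$\mathscr H^{p,q}=R^q\pi_*\big(\Omega^p_Y(\log\Gamma)(-\Gamma)\big)$$
vanish for $p+q>n$ by Steenbrink's theorem [Ste85]. Their vanishing for $q=n-1$ and all $p$ is a key step in the extension of differential forms on log canonical pairs [GKKP11, Thm. 14.1].

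Kovács proved that this vanishing holds whenever $(X,\Sigma)$ is a Du Bois pair [Kov13]. The Du Bois condition supplies the case $p=0$, and the core of his theorem is the implication
$$\mathscr H^{0,n-1}=0\ \Longrightarrow\ \mathscr H^{1,n-1}=0 .$$
This was carried along the line $p+q=n$ by Friedman and Laza for isolated singularities [FL24, Lem. 2.5], and by Popa, Shen and Vo in general [PSV24, Prop. C]. The latter show that if $p<n$ and $h^{n-1-a}(\underline\Omega^a_X)=0$ for all $a<p$, then $h^{n-p}(\underline\Omega^p_X)=0$.

In this article all such vanishing hypotheses are removed, and the line $p+q=n$ is replaced by the largest possible range. For a reduced pair $(X,\Sigma)$, a point $x\in X$ that need not be closed, and $q\geq1$, set
$$b^{p,q}_x=\operatorname{length}_{\mathscr O_{X,x}}h^q(\underline\Omega^p_{X,\Sigma})_x\in\mathbb N\cup\{\infty\}.$$
This covers the sheaves above, because $\mathscr H^{p,q}=h^q(\underline\Omega^p_{X,\pi(\Gamma)})$.

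**Theorem 1.1.** *Let $(X,\Sigma)$ be a reduced pair of dimension $n$ and $x\in X$ any point. Set $s=\dim\overline{\{x\}}$ and $c=n-s$. If $1\le q\le c\le p+q\le n$, then*
$$\binom{p}{c-q}\,b_x^{p,q}\ \le\ \sum_{i=1}^{c-q}\binom{p-i}{c-q-i}\binom{n-p-q+i}{i}\,b_x^{p-i,\,q+i-1}.\tag{1.1.1}$$
*Moreover, for $s\le p<n$,*
$$\sum_{a=s}^{p}\binom as\,b_x^{a,n-a}\ \le\ \sum_{a=s}^{p-1}\binom as\,b_x^{a,n-1-a}.\tag{1.1.2}$$

Since $b^{p,q}_x=0$ if $q\geq c$ or $p+q>n$, the only real restriction in (1.1.1) is $p+q\geq c$.

At a closed point, (1.1.1) gives the implications of Kovács and of Popa–Shen–Vo. In that case the inequalities can be read off the spectral sequence that they use, which for isolated singularities goes back to [NS95, Ste97]. At other points, cutting with general hyperplanes gives qualitative bounds on supports, as in [BPS26, Lem. 2.15].

What is new in Theorem 1.1 is the numerical statement, with binomial weights, on all $s+1$ lines $c\le p+q\le n$. It can force vanishing even when the sheaves on the right are non-zero. For instance, under the assumptions of Kovács's theorem and for $c\geq3$, the stalk $\mathscr H^{s+2,c-2}_x$ vanishes as soon as $\mathscr H^{s+1,c-2}_x$ has length at most $(s+1)/2$; see Corollary 4.2.

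The coefficients in (1.1.1) depend only on $p$, $s$ and $j=n-p-q$. None of them can be improved, and neither can the range.

**Theorem 1.2.**

1. *Fix $p,s,j,i$ with $0\le j\le s$ and $1\le i\le p+j-s$. For every $n\gg0$ there is an example with $q=n-p-j$ in which (1.1.1) is an equality of positive integers and only the $i$-th term on the right is non-zero.*
2. *If $q\geq1$ and $p+q<c\le n$, there is an example with $b_x^{p,q}=1$ and $b_x^{a,b}=0$ for all $a<p$ and $b\geq1$.*

At closed points there are no further numerical constraints of any kind.

**Theorem 1.3.** *Let $n\geq1$. A table of natural numbers $(b^{p,q})_{p\geq0,\,q\geq1}$ is the table of an $n$-dimensional reduced pair at a closed point if and only if $b^{p,q}=0$ for $p+q>n$ and*
$$\sum_{a\le p}b^{a,n-a}\le\sum_{a<p}b^{a,n-1-a}\qquad\text{for }0\le p<n .$$
*One may take $\Sigma=\emptyset$.*

In particular, for reduced schemes none of the hypotheses of the Popa–Shen–Vo implication can be omitted.

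The facts that we need about the Deligne–Du Bois complex are collected in §2. In §3 the topological vanishing behind Kovács's proof is replaced by a version twisted by line bundles on a product of two projective spaces. These line bundles, and the idea of pairing a complex with them, come from Boij–Söderberg theory [ES09, EE17]. Theorem 1.1 is deduced in §4. The examples are constructed in §5, and Theorems 1.2 and 1.3 are proved in §6.

**Definitions and Notation 1.4.** We work over $\mathbb C$. A *reduced pair* is a reduced separated scheme $X$ of finite type, possibly reducible, together with a reduced closed subscheme $\Sigma$. Its dimension is $\dim X$. Closed subsets carry their reduced structure, and $h^q$ denotes the $q$-th cohomology sheaf of a complex. The pair is *Du Bois* if the natural map $\mathscr I_\Sigma\to\underline\Omega^0_{X,\Sigma}$ is a quasi-isomorphism.

## 2. The Deligne–Du Bois complex of a pair

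The complex $\underline\Omega^p_X$ is the derived push forward of $\Omega^p$ from a cubical hyperresolution of $X$. The complex $\underline\Omega^p_{X,\Sigma}$ is the shifted cone of $\underline\Omega^p_X\to\underline\Omega^p_\Sigma$. Both have coherent cohomology sheaves.

**Basic Properties 2.1.** See [DB81], [GNPP88, Ch. V] and [Kol13, §6].

(2.1.1) For closed subsets $\Sigma\subseteq X'\subseteq X$ there is a distinguished triangle
$$\underline\Omega^p_{X,X'}\to\underline\Omega^p_{X,\Sigma}\to\underline\Omega^p_{X',\Sigma}\xrightarrow{+1}.$$

(2.1.2) If $\pi:Y\to X$ is proper and is an isomorphism over $X\setminus\Sigma$, then $\underline\Omega^p_{X,\Sigma}\simeq R\pi_*\underline\Omega^p_{Y,\pi^{-1}\Sigma}$.

(2.1.3) If $(Y,\Gamma)$ is an snc pair, then $\underline\Omega^p_{Y,\Gamma}\simeq\Omega^p_Y(\log\Gamma)\otimes\mathscr I_\Gamma$. The same holds if $Y$ is toroidal with boundary $\Gamma$. Indeed, a toroidal resolution $\mu:(Y',\Gamma')\to(Y,\Gamma)$ satisfies $\mu^*\Omega^p_Y(\log\Gamma)=\Omega^p_{Y'}(\log\Gamma')$ and $R\mu_*\mathscr I_{\Gamma'}=\mathscr I_\Gamma$.

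(2.1.4) If a finite group $G$ acts on an affine pair $(X,\Sigma)$, then $\underline\Omega^p_{X/G,\Sigma/G}$ is the invariant part of the push forward of $\underline\Omega^p_{X,\Sigma}$.

(2.1.5) If in (2.1.2) the pair $(Y,\Gamma=\pi^{-1}\Sigma)$ is snc, then $R^q\pi_*\Omega^p_Y(\log\Gamma)(-\Gamma)=0$ for $p+q>\dim Y$ [Ste85, Thm. 2(b)].

**Construction 2.2.** Given $(X,\Sigma)$, choose closed subsets
$$\Sigma=X_0\subset X_1\subset\dots\subset X_m=X$$
such that each $X_\nu\setminus X_{\nu-1}$ is smooth and irreducible. Blowing up the closure of this stratum with centers over $X_{\nu-1}$ gives a projective morphism $\pi_\nu:Y_\nu\to X_\nu$ with the following properties. It is an isomorphism over the stratum, the pair $(Y_\nu,\Gamma_\nu=\pi_\nu^{-1}X_{\nu-1})$ is snc, and there is an effective divisor $A_\nu$ supported in $\Gamma_\nu$ such that $-A_\nu$ is $\pi_\nu$-ample.

**Lemma 2.3.** *Let $d\geq\dim(X\setminus\Sigma)$ and $s=\dim\overline{\{x\}}$. Then $h^q(\underline\Omega^p_{X,\Sigma})_x=0$ if $p+q>d$, and also if $q\geq\max\{1,d-s\}$.*

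*Proof.* By (2.1.1)–(2.1.3) it is enough to treat the sheaves $R^q\pi_{\nu*}\Omega^p_{Y_\nu}(\log\Gamma_\nu)(-\Gamma_\nu)$. The first case is (2.1.5). The second holds because the fiber of $\pi_\nu$ over $x$ has dimension at most $\max\{0,d-s-1\}$. ∎

## 3. Twisted topological vanishing

In this section $(X,\Sigma)$ is an affine reduced pair with $\dim X\le n$, and $(y_1,\dots,y_s):X\to\mathbb A^s$ is a morphism. We fix integers $p,q,r,j$ such that
$$q\geq1,\qquad j=n-p-q\geq0,\qquad r+j=s,\qquad 0\le r\le p .$$

**3.1. The line bundles.** Let $\mathbb P=\mathbb P^r\times\mathbb P^j$. The coefficients of the product of two binary forms of degrees $r$ and $j$ are sections $\zeta_0,\dots,\zeta_s$ of $\mathscr O_{\mathbb P}(1,1)$ without a common zero. For $a\geq0$ set
$$\mathscr L_a=\mathscr O_{\mathbb P}(a-r,\ a-p-j-1).$$
If $a<r$, then $\mathscr L_a$ has no cohomology. If $a>p$, it has no higher cohomology. If $r\le a\le p$, it has cohomology only in degree $j$, and
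$$\dim H^j(\mathbb P,\mathscr L_a)=\binom ar\binom{p-a+j}{j}.\tag{3.1.1}$$

**3.2. The twisted de Rham complex.** Let $K=\mathbb C(y_1,\dots,y_s)$ be the function field of $\mathbb A^s$. We will need to count dimensions over $K$, but the exterior derivative is not $K$-linear. As usual in the theory of $D$-modules, we linearize it by tensoring with differential operators. Let $\mathcal D$ be the division ring of fractions of the noetherian domain $K\langle\partial_1,\dots,\partial_s\rangle$, where $\partial_l=\partial/\partial y_l$.

Let $S$ be a smooth scheme with a morphism to $X$. Let $S_K$ be its generic fiber over $\mathbb A^s$, and let $\Omega^a$ be the restriction of $\Omega^a_{S/\mathbb C}$ to $S_K$. Define operators on $\Omega^\bullet\otimes_K\mathcal D$ by
$$e_0(\omega\otimes Q)=d\omega\otimes Q+\sum_{l=1}^s dy_l\wedge\omega\otimes\partial_lQ,\qquad e_l(\omega\otimes Q)=dy_l\wedge\omega\otimes Q\quad(l\geq1).$$
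They are well defined by the Leibniz rule and are right $\mathcal D$-linear. They anticommute and have square zero. Hence we obtain a complex $\mathscr T_S$ of sheaves of right $\mathcal D$-vector spaces on $S_K\times_{\mathbb C}\mathbb P$, with terms and differential
$$\mathscr T^a_S=(\Omega^a\otimes_K\mathcal D)\boxtimes\mathscr L_a,\qquad\nabla=\sum_{l=0}^s\zeta_le_l .$$

Let $(Y,\Gamma)$ be an snc pair over $X$ and $D\geq\Gamma$ a divisor supported on $\Gamma$. The same formulas, applied to $\Omega^\bullet_Y(\log\Gamma)(-D)$, define a complex $\mathscr T_{Y,D}$. We write $\mathscr T^{>p}$ for the subcomplex of terms of degree $>p$ in any of these complexes, and $\mathscr T^{\le p}$ for the quotient.

For $s=0$ the next lemma is classical, cf. [EV92, §2].

**Lemma 3.3.** *The inclusion $\mathscr T_{Y,D}\subseteq\mathscr T_{Y,\Gamma}$ is a quasi-isomorphism.*

*Proof.* Let $\Gamma_1$ be a component of $\Gamma$, with coefficient $\mu\geq1$ in $D$. It suffices to show that $\mathscr Q=\mathscr T_{Y,D}/\mathscr T_{Y,D+\Gamma_1}$ is exact, which is a local question.

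The pair $(Y_K,\Gamma_K)$ is snc over $K$. So we may complete $y_1,\dots,y_s$ to a system of étale coordinates by functions $t_1,t_2,\dots$ such that $\Gamma_1=\{t_1=0\}$ and every component of $\Gamma$ is defined by one of the $t_i$. Let $\iota_0$ be contraction with $t_1\partial/\partial t_1$, and for $l\geq1$ let $\iota_l$ be contraction with $\partial/\partial y_l$.

Write $\{\ ,\ \}$ for the anticommutator. By Cartan's formula, on $\mathscr Q$ we have
$$\{\iota_0,e_0\}=\mu,\qquad\{\iota_0,e_m\}=0,\qquad\{\iota_l,e_m\}=\delta_{lm}\qquad(l,m\geq1).$$
The operator $\Theta_l=\{\iota_l,e_0\}$ commutes with $e_0,\dots,e_s$, and hence with $\nabla$.

On the open set $\zeta_l\ne0$ we therefore have
$$\{\nabla,\zeta_l^{-1}\iota_0\}=\mu\,\zeta_0/\zeta_l ,$$
so $\zeta_0/\zeta_l$ acts as zero on the cohomology sheaves of $\mathscr Q$. For $l=0$ this proves exactness. For $l\geq1$ we also have
$$\{\nabla,\zeta_l^{-1}\iota_l\}=1+(\zeta_0/\zeta_l)\Theta_l ,$$
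so the identity acts as zero on the cohomology sheaves. These open sets cover $\mathbb P$. ∎

**Lemma 3.4.** *If $(Y,\Gamma)$ is one of the pairs $(Y_\nu,\Gamma_\nu)$ of Construction 2.2, then $\mathbb H^n(\mathscr T^{\le p}_{Y,\Gamma})=0$.*

*Proof.* For $a>p$ the bundle $\mathscr L_a$ has no higher cohomology. As $X$ is affine, (2.1.5) and the Künneth formula give $\mathbb H^{n+1}(\mathscr T^{>p}_{Y,\Gamma})=0$. Together with Lemma 3.3, this shows that the composite
$$\mathbb H^n(\mathscr T_{Y,D})\xrightarrow{\ \simeq\ }\mathbb H^n(\mathscr T_{Y,\Gamma})\longrightarrow\mathbb H^n(\mathscr T^{\le p}_{Y,\Gamma})$$
is surjective for every $D$. The composite factors through $\mathbb H^n(\mathscr T^{\le p}_{Y,D})$.

Take $D=\Gamma+kA_\nu$ with $k\gg0$. By Serre vanishing, the sheaves $\Omega^a_Y(\log\Gamma)(-D)$ have no higher cohomology. By 3.1, the hypercohomology of $\mathscr T^{\le p}_{Y,D}$ then lies in degrees at most $p+j=n-q<n$. ∎

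**Theorem 3.5.** *There is a spectral sequence of right $\mathcal D$-vector spaces, concentrated in the columns $r\le a\le p$, such that*
$$E_1^{a,b+j}=\Big(H^0\big(X,h^b(\underline\Omega^a_{X,\Sigma})\big)\otimes_{\mathbb C[y]}\mathcal D\Big)\otimes_{\mathbb C}H^j(\mathbb P,\mathscr L_a)$$
*and $E_\infty^{a,n-a}=0$ for all $a$.*

*Proof.* Choose a cubical hyperresolution of the finite diagram formed by the $X_\nu$, $Y_\nu$ and $\Gamma_\nu$ [GNPP88, I.2.15]. The complexes $\mathscr T^{\le p}_S$ are contravariant in $S$, so we may imitate the definition of the Deligne–Du Bois complex. Take global sections of their Godement resolutions, form total complexes over the hyperresolution, and form shifted cones for pairs.

This attaches to each pair $(X',\Sigma')$ in the diagram a complex $T(X',\Sigma')$ of right $\mathcal D$-vector spaces, with a finite filtration by the degree of forms. By the Künneth formula and 3.1, its $E_1$-page is given by the formula in the statement, with $\mathbb H^b(X',\underline\Omega^a_{X',\Sigma'})$ in the first factor. Since $X$ is affine, it remains to prove that $H^n(T(X,\Sigma))=0$.

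The distinguished triangles
$$T(X_\nu,X_{\nu-1})\to T(X_\nu,\Sigma)\to T(X_{\nu-1},\Sigma)\xrightarrow{+1}$$
reduce this to the pairs $(X_\nu,X_{\nu-1})$. Sections of $\Omega^\bullet_{Y_\nu}(\log\Gamma_\nu)(-\Gamma_\nu)$ pull back to zero on every smooth scheme over $\Gamma_\nu$. Pull-back of forms therefore gives filtered morphisms
$$T(X_\nu,X_{\nu-1})\longrightarrow T(Y_\nu,\Gamma_\nu)\longleftarrow R\Gamma(\mathscr T^{\le p}_{Y_\nu,\Gamma_\nu}).$$
They are isomorphisms on $E_1$ by (2.1.2) and (2.1.3). Now apply Lemma 3.4. ∎

## 4. Inequalities and more vanishing

*Proof of Theorem 1.1.* Set $j=n-p-q$ and $r=p+q-c$, where for (1.1.2) we take $q=n-p$. Then $r+j=s$ and $0\le r\le p$.

We may assume that the right hand side is finite. Replace $X$ by an affine neighborhood of $x$ on which the sheaves appearing on the right are supported in $\overline{\{x\}}$. Choose functions $y_1,\dots,y_s$ that give a transcendence basis of the residue field $\kappa(x)$. Then $x$ is the only point of $\overline{\{x\}}$ in $X_K$.

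For a coherent sheaf $\mathscr F$ on $X$ we have
$$\dim_{\mathcal D}\big(H^0(X,\mathscr F)\otimes_{\mathbb C[y]}\mathcal D\big)=\dim_KH^0(X_K,\mathscr F)\ \geq\ [\kappa(x):K]\cdot\operatorname{length}\mathscr F_x ,$$
with equality if $\mathscr F$ is supported in $\overline{\{x\}}$.

Consider the spectral sequence of Theorem 3.5. The term $E_1^{p,q+j}$ lies in the last column, so no non-zero differential leaves it. It has total degree $n$, so it does not survive to $E_\infty$. Hence it is exhausted by the incoming differentials, and
$$\dim_{\mathcal D}E_1^{p,q+j}\le\sum_{i=1}^{p-r}\dim_{\mathcal D}E_1^{p-i,\,q+j+i-1}.$$
Using (3.1.1) and dividing by $[\kappa(x):K]$, we obtain
$$\binom pr b_x^{p,q}\le\sum_{i=1}^{p-r}\binom{p-i}{r}\binom{i+j}{j}b_x^{p-i,q+i-1}.$$
Since $p-r=c-q$, this is (1.1.1).

If $j=0$, then all terms of total degree $n+1$ vanish by Lemma 2.3. Thus every term of total degree $n$ is exhausted by incoming differentials. These start in total degree $n-1$ and in the columns $a<p$. Comparing dimensions gives (1.1.2). ∎

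In the highest non-zero row of the table only one term remains on the right.

**Corollary 4.1.** *Let $1\le q<c\le p+q\le n$, and assume that $b_x^{a,b}=0$ for all $a$ and all $b>q$. Then*
$$p\cdot b_x^{p,q}\le(c-q)(n-p-q+1)\cdot b_x^{p-1,q}.$$
*In particular, $b_x^{p,q}=0$ whenever the right hand side is less than $p$.*

*Proof.* Use (1.1.1) and the identity $p\binom{p-1}{c-q-1}=(c-q)\binom p{c-q}$. ∎

**Corollary 4.2.** *Let $\pi:Y\to X$ and $\mathscr H^{p,q}$ be as in the introduction, and assume that $(X,\Sigma)$ is a Du Bois pair. Let $x\in X$ have codimension $c\geq2$ and set $s=n-c$. Then $\mathscr H_x^{p,q}=0$ for all $p$ and all $q\geq c-1$. If $c\geq3$, then for $2\le p\le s+2$,*
$$p\cdot\operatorname{length}\mathscr H_x^{p,c-2}\le2(s+3-p)\cdot\operatorname{length}\mathscr H_x^{p-1,c-2}.$$

For closed points $x$, the first assertion recovers Kovács's theorem.

*Proof.* Let $\Sigma'=\pi(\Gamma)$. As $X$ is normal, $\Gamma=\pi^{-1}\Sigma'$ and $\dim(\Sigma'\setminus\Sigma)\le n-2$. By (2.1.1) and the Du Bois condition there is an exact sequence
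$$h^{c-2}(\underline\Omega^0_{X,\Sigma})_x\to h^{c-2}(\underline\Omega^0_{\Sigma',\Sigma})_x\to\mathscr H_x^{0,c-1}\to0 .$$
If $c\geq3$, the middle term vanishes by Lemma 2.3. If $c=2$, it vanishes unless $x$ is a generic point of $\Sigma'\setminus\Sigma$, in which case the first map is $\mathscr O_{X,x}\to\kappa(x)$. Hence $\mathscr H_x^{0,c-1}=0$.

The rows $q\geq c$ vanish by Lemma 2.3. Now apply Corollary 4.1 to $(X,\Sigma')$, first with $q=c-1$ and $p=1,2,\dots$ in turn, and then with $q=c-2$. ∎

## 5. Singularities from marked lines

We now construct pairs whose tables are computed by Lie algebra cohomology.

**5.1. Marked lines.** Fix $s\geq0$, and let $y_0=t,y_1,\dots,y_s$ be coordinates on $\mathbb A^{s+1}$. Let $B\subset\mathbb A^{s+1}$ be the affine open set where $1,y_0,\dots,y_s$ are distinct and $y_1\cdots y_s\neq0$. Set $B_0=\{t=0\}$ and $K=\mathbb C(B_0)$. A subscript $0$ denotes the fiber over $B_0$.

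We use five families of rational curves $C\to B$. In type 1, $C$ is the closure of $\{uu'=t\}$ in $\mathbb P^1\times\mathbb P^1\times B$. In the other types $C=\mathbb P^1\times B$, with coordinate $u$ on $\mathbb P^1$. Each family carries two disjoint divisors $P$ and $Z$, made of disjoint sections, which are listed below by the value of $u$. Set
$$\mathscr F^0=\mathscr O_C(-Z),\qquad\mathscr F^1=\omega_{C/B}(P).$$

| type | $P$ | $Z$ | non-zero cohomology on a fiber |
|---|---|---|---|
| 1 | $0,\infty$ | $1,y_0,\dots,y_s$ | $\dim H^0(\mathscr F^1)=1$, $\dim H^1(\mathscr F^0)=s+1$ |
| 2 | $0,\infty$ | $1$ | $\dim H^0(\mathscr F^1)=1$ |
| 3 | $\infty$ | $0,1$ | $\dim H^1(\mathscr F^0)=1$ |
| 4 | $\infty$ | $\emptyset$ | $\dim H^0(\mathscr F^0)=1$ |
| 5 | $\infty$ | $1$ | none |

The singular fibers of type 1 have two components, on which $P$ has degrees $(1,1)$ and $Z$ has degrees $(s+1,1)$. In type 1 the sheaf $\mathscr F^1$ is trivialized by $du/u$. The last column follows from these facts. So do the relative ampleness of $P$ and the following statement:

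(5.1.1) For $m\geq1$ the sheaves $\mathscr F^a(mP)$ have no $H^1$ on any fiber, unless the type is 1 and $s>0$.

For type 1, over the generic point of $B_0$, set
$$F=H^0(\mathscr F^1),\quad W=H^1(\mathscr F^0)=H^0(\mathscr O_Z)/K,\quad U=W\oplus F,\quad\mathfrak n=\operatorname{Hom}(F,W)\subset\mathfrak{gl}(U).$$
The indicator functions $w_0,\dots,w_s$ of the sections $u=y_l$ form a basis of $W$. Let $\theta$ be the connecting map of the sequence
$$0\to\Omega^1_B(\log B_0)\otimes\mathscr F^0\to\Omega^1_C(\log(P+Z+C_0))(-Z)\to\mathscr F^1\to0 .$$
The absolute form $du/u$ restricts to $0$ on the section $u=1$ and to $dy_l/y_l$ on the section $u=y_l$. Hence
$$\theta(du/u)=\pm\sum_{l=0}^s\frac{dy_l}{y_l}\otimes w_l .\tag{5.1.2}$$
Thus $\theta$ identifies $\Omega^1_B(\log B_0)\otimes K$ with $\mathfrak n^*$.

**Construction 5.2.** Fix integers $N,\alpha,\beta,\gamma\geq0$. Fix also a finite simplicial complex $\Lambda$, with vertex set $I$, whose reduced cohomology $\widetilde H$ is concentrated in degree $\dim\Lambda$. The empty set counts as a face. We allow $\Lambda=\{\emptyset\}$, for which $\dim\Lambda=-1$ and $\widetilde H=\mathbb C$.

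Let $V$ be the fiber product over $B$ of $N,\alpha,\beta,\gamma$ lines of types $1,2,3,4$ respectively, and of one line of type 5 for each vertex in $I$. We write $P$ and $Z$ also for the sums of the pull-backs of these divisors from all the factors.

Let $\sigma$ be the canonical section of $\mathscr O_V(P)$, placed in degree one, and define
$$Y=\{\sigma=t\}\subset\operatorname{Spec}_V\bigoplus_{m\geq0}\mathscr O_V(mP),\qquad g:Y\to V,\qquad\Gamma=g^{-1}(V_0\cup Z).$$
The zero section meets $Y$ in a copy of $V_0$, with ideal sheaf $g^*\mathscr O_V(P)$. Since $P$ is ample over $B$, the morphism $Y\to\operatorname{Spec}H^0(Y,\mathscr O_Y)$ is proper. It contracts this copy of $V_0$ onto $B_0$ and is an isomorphism elsewhere.

For $\tau\subseteq I$, let $V_\tau\subseteq V$ be the locus where the coordinates $u_i$ with $i\in I\setminus\tau$ vanish. Set
$$V_\Lambda=\bigcup_{\tau\in\Lambda}V_\tau,\qquad Y_\Lambda=g^{-1}V_\Lambda,\qquad\Gamma_\Lambda=\Gamma\cap Y_\Lambda .$$

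Finally, let $G$ be a finite group that acts on $\Lambda$, and acts over $B$ on the product of the type 1 factors, preserving $P$ and $Z$. Let $(X,\Sigma)$ be the quotient by $G$ of the image of $(Y_\Lambda,\Gamma_\Lambda)$ in $\operatorname{Spec}H^0(Y,\mathscr O_Y)$. Let $x$ be the generic point of $B_0\subset X$. Then $\kappa(x)=K$, the point $x$ lies in $\Sigma$, and
$$n=\dim X=s+2+N+\alpha+\beta+\gamma+\dim\Lambda .$$

Set $M=(U^{\otimes N}\otimes\widetilde H)^G$, where $G$ acts on $U^{\otimes N}$ through the Künneth formula. Grade the complex $\bigwedge^\bullet\mathfrak n^*\otimes M$ by giving $F$ and $\mathfrak n^*$ weight 1 and $W$ weight 0.

**Proposition 5.3.** *Assume that $q>N$, or that $s=0$ and $q>0$. Then $b_x^{p,q}$ is the dimension of the weight $p-\alpha$ part of $H^i(\mathfrak n,M)$, where*
$$i=p+q+\gamma-(n-s-1).$$

*Proof. Step 1: the Deligne–Du Bois complex of $Y_\Lambda$.* Étale locally, $Y$ is given by equations
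$$u_1u_1'=\dots=u_mu_m'=v\,a_1\cdots a_k=t .$$
Here $v$ is the fiber coordinate, the $a_i$ define the components of $P$, and the components of $Z$ are defined by further coordinates. So $Y$ is toroidal, and its boundary $\Gamma$ is the reduced Cartier divisor $\operatorname{div}(t)+g^*Z$.

The relation $dv/v=dt/t-\sum da_i/a_i$ shows that $\Omega^1_Y(\log\Gamma)=g^*\Omega^1_V(\log(P+Z+V_0))$. By (2.1.3), multiplication by $t$ gives an isomorphism
$$g^*\mathscr E^p\simeq\underline\Omega^p_{Y,\Gamma},\qquad\text{where }\mathscr E^p=\Omega^p_V(\log(P+Z+V_0))(-Z).$$

Each $V_\tau$ is again a product of marked lines, so it has its own sheaf $\mathscr E^p_\tau$. Let $\mathscr E^p_{\tau,\circ}\subseteq\mathscr E^p_\tau$ be the subsheaf of forms that restrict to zero on $\{u_i=0\}$ for all $i\in\tau$. It is the sheaf obtained by changing the factors indexed by $\tau$ from type 5 to type 3. Let $\mathscr E^p_\Lambda$ be the image of $\mathscr E^p$ in $\bigoplus_{\tau\in\Lambda}\mathscr E^p_\tau$.

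Build $\Lambda$ by adding its faces one at a time, in order of increasing size. Adding $\tau$ extends $\mathscr E^p_\Lambda$ by $\mathscr E^p_{\tau,\circ}$. These sheaves have no $t$-torsion, so the extensions remain exact after applying $g^*$.

By (2.1.1) and (2.1.2), adding $\tau$ also extends $\underline\Omega^p_{Y_\Lambda,\Gamma_\Lambda}$ by $g^*\mathscr E^p_{\tau,\circ}$. Hence this complex is a subsheaf of $\bigoplus_\tau g^*\mathscr E^p_\tau$. Comparing the successive extensions shows that restriction from $Y$ induces an isomorphism
$$g^*\mathscr E^p_\Lambda\simeq\underline\Omega^p_{Y_\Lambda,\Gamma_\Lambda}.$$

*Step 2: restriction to the central fiber.* Each $\mathscr E^p_{\tau,\circ}$ has a filtration whose quotients are products of some $\Omega^i_B(\log B_0)$ with external products of the sheaves $\mathscr F^a$. By (5.1.1), we have $H^q(V,\mathscr E^p_\Lambda(mP))=0$ for $m\geq1$ and all $q$ in the stated range. The exact sequence
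$$0\to\bigoplus_{m\geq1}\mathscr E^p_\Lambda(mP)\xrightarrow{\ \sigma-t\ }\bigoplus_{m\geq1}\mathscr E^p_\Lambda(mP)\to g_*g^*\mathscr E^p_\Lambda(P)\to0$$
gives the same vanishing for $g^*\mathscr E^p_\Lambda(P)$.

This last sheaf is the kernel of $g^*\mathscr E^p_\Lambda\to\mathscr E^p_\Lambda|_{V_0}$. Using (2.1.2) and (2.1.4), we obtain
$$b_x^{p,q}=\dim_K\big(H^q(V_0,\mathscr E^p_\Lambda|_{V_0})\otimes_{\mathscr O(B_0)} K\big)^G .$$

*Step 3: the cohomology of the central fiber.* The factors of types 2–5 are constant, so they split off by the Künneth formula. Each factor of type 2, 3 or 4 contributes one class, of bidegree $(1,0)$, $(0,1)$ or $(0,0)$ respectively.

For the factors indexed by $I$, use the filtration by faces. By the table entry for type 3, a face $\tau$ contributes one class, of bidegree $(0,|\tau|)$. The connecting maps are induced by the isomorphisms
$$H^0(\mathscr O_{\{0\}})\to H^1\big(\mathbb P^1,\mathscr O(-[0]-[1])\big),$$
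with the usual signs. So these classes form the augmented cochain complex of $\Lambda$. These factors therefore contribute $\widetilde H$, in bidegree $(0,\dim\Lambda+1)$.

For the type 1 factors, filter by forms from $B$. The relative cohomology is $U^{\otimes N}$. It lies in total degree $N$, and its form degree is its weight. Hence the spectral sequence of this filtration has $E_1=\bigwedge^\bullet\mathfrak n^*\otimes U^{\otimes N}$ and degenerates at $E_2$.

The differential $d_1$ is cup product with the Kodaira–Spencer class (cf. [Kat72, §1]), that is, the sum of the maps $\theta$ of the factors. By (5.1.2) it is, up to sign, the differential that computes the cohomology of the abelian Lie algebra $\mathfrak n$.

Taking $G$-invariants, we find that the weight $w$ part of $H^i(\mathfrak n,M)$ appears in form degree $w+\alpha$ and in total degree
$$i+N+\alpha+\beta+\dim\Lambda+1=i+n-s-1-\gamma .\qquad∎$$

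## 6. Optimality

*Proof of Theorem 1.3.* The conditions are necessary by Lemma 2.3 and (1.1.2).

For the converse, take $s=0$ and $\Lambda=\{\emptyset\}$ in Construction 5.2. The involution $u\leftrightarrow u'$ of the type 1 line preserves $P$ and $Z$, and it acts on $U$ by $-1$. Let
$$G=\big\{(\epsilon,\varpi)\in\{\pm1\}^N\rtimes S_N\ :\ \epsilon_1\cdots\epsilon_N=\operatorname{sgn}\varpi\big\}$$
act by these involutions and by permuting the factors.

As $U$ lies in odd total degree, permuting the factors acts on $U^{\otimes N}$ by the permutation times its sign. Therefore $M=\operatorname{Sym}^NU$. The one-dimensional algebra $\mathfrak n$ acts on it with a single Jordan block. So $H^0(\mathfrak n,M)$ and $H^1(\mathfrak n,M)$ are one-dimensional, of weights $0$ and $N+1$.

By Proposition 5.3 the table has entries 1 at
$$(\alpha,\,N+\beta)\qquad\text{and}\qquad(\alpha+N+1,\,\beta)$$
and zeros elsewhere, where an entry in row 0 is to be ignored. The dimension is $n=1+N+\alpha+\beta+\gamma$. This realizes two kinds of tables.

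* A single entry at $(p,q)$, where $p+q<n$. Take $(N,\alpha,\beta,\gamma)=(q,\,p,\,0,\,n-1-p-q)$.
* Two entries, at $(a,n-1-a)$ and $(p,n-p)$, where $a<p<n$. Take $(N,\alpha,\beta,\gamma)=(p-a-1,\,a,\,n-p,\,0)$.

Any table that satisfies the conditions is a sum of these. Indeed, go through the units on the line $p+q=n$ in order of increasing $p$. The inequalities allow us to match each with an unused unit on the line $p+q=n-1$ that has smaller $p$. The remaining units are tables of the first kind.

Gluing the corresponding pairs at their points $x$ adds their tables, by (2.1.2). The zero table is that of $(\mathbb A^n,\emptyset)$.

It remains to remove $\Sigma$. If $Z$ is ignored, the construction just used extends over $\mathbb A^1\supset B$ and is equivariant for a dense torus. So each component of $X$ is a finite quotient of an open subset of a normal toric variety. By [GNPP88, V.4], (2.1.4) and (2.1.2), we have $h^q(\underline\Omega^p_X)=0$ for $q>0$.

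Glue two copies of $X$ along $\Sigma$ to obtain $X'$. The triangle $\underline\Omega^p_{X,\Sigma}\to\underline\Omega^p_{X'}\to\underline\Omega^p_X\xrightarrow{+1}$ is split by the retraction $X'\to X$. Hence $(X',\emptyset)$ has the same table as $(X,\Sigma)$. ∎

**Remark 6.1.** For $N=1$ the group $G$ is trivial, $X$ is normal, and $X\setminus\Sigma$ is smooth. So for every $2\le p<n$ there is a resolution as in the introduction with $\mathscr H^{p-1,n-p}=0$ and $\mathscr H^{p,n-p}\neq0$. The literal analogue of Kovács's implication therefore fails in every row $1\le q\le n-2$.

For non-closed points we use $\Lambda$ to select an arbitrary Schur functor.

**Lemma 6.2.** *For every non-zero rational representation $\rho$ of $G=S_N$, there is a finite two-dimensional simplicial complex with a $G$-action whose reduced cohomology is $\rho$, placed in degree 2.*

*Proof.* By Young's rule, $[\rho]=[\mathbb QJ]-[\mathbb QJ']$ for some finite $G$-sets $J$ and $J'$. Form a graph with vertex set $J\sqcup\{*\}$ and with oriented loops at $*$ indexed by $J'$. Add $m$ free orbits of edges to make it connected.

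The Euler characteristic gives $[H_1]=m[\mathbb QG]-[\rho]$. So there is an equivariant surjection $(\mathbb QG)^m\to H_1$ with kernel $\rho$. After scaling, the images of the $m$ generators are classes of closed edge paths.

Attach a free orbit of discs along each of these paths and triangulate equivariantly. The result has $H_1=0$ and $H_2=\rho$, and $\rho$ is self-dual. ∎

The tables in the next theorem are the pure tables of Boij–Söderberg theory. The modules that produce them are those of [EFW11]; see [SVW25, Ex. 6.6] for their relation to Kostant's theorem.

**Theorem 6.3.** *Let $0\le p_0<\dots<p_{s+1}$ be integers and set $N=\sum_l(p_l-l)$. For every $n\gg0$ there is an $n$-dimensional reduced pair with a point $x$, $\dim\overline{\{x\}}=s$, whose only non-zero entries in the rows $q>N$ are*
$$b_x^{p_l,\ n-s-1+l-p_l}=\delta\prod_{m\neq l}\frac1{|p_l-p_m|},\qquad0\le l\le s+1 .$$
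*Here $\delta>0$ does not depend on $l$.*

*Proof.* Let $\lambda=(p_{s+1}-(s+1),\dots,p_1-1,p_0)$, a partition of $N$. Apply Lemma 6.2 to the Specht module of $\lambda$ tensored with the sign representation.

Use the resulting $\Lambda$ in Construction 5.2, with $G=S_N$, with $\alpha=\gamma=0$, and with $\beta$ chosen so that the dimension is $n$. By Schur–Weyl duality, $M$ is the irreducible $GL(U)$-module of highest weight $\lambda$.

The algebra $\mathfrak n$ is the nilradical of a parabolic subalgebra, with Levi group $GL(W)\times GL(F)$. By Kostant's theorem [Kos61, Thm. 5.14], $H^l(\mathfrak n,M)$ is an irreducible module over this group for $0\le l\le s+1$. The factor $GL(F)$ acts on it with weight $p_l$, and its highest weight for $GL(W)$ is
$$(p_{s+1},\dots,\widehat{p_l},\dots,p_0)-(s+1,\dots,1).$$

By Weyl's formula, its dimension is a constant times the product of the differences $p_m-p_{m'}$ with $m>m'$ and $m,m'\neq l$. The statement now follows from Proposition 5.3. ∎

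*Proof of Theorem 1.2.* (1) Set $r=s-j$ and $a=p-i$, so that $r\le a<p$. Apply Theorem 6.3 to the sequence
$$0,\,1,\,\dots,\,r-1,\ \ a,\ \ p,\,p+1,\,\dots,\,p+j ,$$
with $n$ so large that $q=n-p-j>N$.

In the rows above $N$, the only non-zero entry of total degree $p+q-1$ is $b_x^{a,q+i-1}$. The two relevant entries are
$$b_x^{p,q}=\delta\,\frac{(p-r)!}{p!\cdot i\cdot j!},\qquad b_x^{a,q+i-1}=\delta\,\frac{(a-r)!\,(i-1)!}{a!\,(i+j)!}.$$
Therefore
$$\binom pr b_x^{p,q}=\frac{\delta}{r!\,j!\,i}=\binom ar\binom{i+j}{j}b_x^{a,q+i-1},$$
which is equality in (1.1.1).

(2) By Theorem 1.3 there is a pair of dimension $c$ whose table at a closed point $x_0$ is a single entry 1 at $(p,q)$. Take its product with $\mathbb A^{n-c}$, and let $x$ be the generic point of $\{x_0\}\times\mathbb A^{n-c}$. By the Künneth formula, the only non-zero entries are $b_x^{p+l,q}=\binom{n-c}{l}$ for $0\le l\le n-c$. ∎

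**Remark 6.4.** For $s>0$ the coefficients are shown to be optimal only when $n$ is large compared to $p$ and $s$. The examples are in general reducible, and we do not determine which of the tables in Theorem 1.3 come from normal isolated singularities.
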